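\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\textup{SU}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Invariant $G_2$-instantons on $\mathbf{S}(S^3)$]{A short classification of the invariant $G_2$-instantons on the spinor bundle of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Stein and Turner's classification of $\SU(2)^3$-invariant $G_2$-instantons on the Bryant-Salamon spinor bundle of the 3-sphere. Global existence, non-existence and the rate of convergence all follow from one comparison argument for a scalar Riccati equation. The proof also shows that the hypothesis of quadratic curvature decay can be dropped.
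\end{abstract}

\maketitle

\section{Introduction}

A connection $A$ on a principal bundle over a $G_2$-manifold $(M^7,\varphi)$ is a $G_2$-\textit{instanton} when its curvature satisfies
\begin{align*}
F_A\wedge *\varphi=0 .
\end{align*}
Donaldson and Thomas \cite{DT98} proposed these connections as a seven-dimensional counterpart of anti-self-dual instantons. Their moduli spaces are hard to describe in general, but in co-homogeneity one the invariant solutions are governed by ODEs. This note concerns gauge group $\SU(2)$ and the spinor bundle $\mathbf{S}(S^3)$, with the metric of Bryant-Salamon \cite{BS89}. This metric has a co-homogeneity one action of $\SU(2)^3$, and is asymptotic to the cone over the nearly K\"ahler $S^3\times S^3$.

\subsection*{$G_2$ gauge theory}

Clarke \cite{Cla14} found an explicit family $T_\gamma$ of instantons on $\mathbf{S}(S^3)$. Lotay-Oliveira \cite{LO18} reduced the $\SU(2)^3$-invariant equations to a non-autonomous system for two functions $(f_+,f_-)$. They showed that near the zero-section there is just one further family $T'_{\gamma'}$, $\gamma'\in\R$. They found $T'_0$ in closed form, and left the global behaviour of the other members open.

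Stein-Turner \cite{ST23} proved that $T'_{\gamma'}$ is globally defined with quadratic curvature decay exactly when $|\gamma'|\le1$, and determined its asymptotics. They use Taylor expansions at the zero-section to place the solutions in two forward-invariant regions, and give a separate argument in each region. These arguments pass to the limiting system on the cone, through two theorems of Markus \cite{Mar56} on asymptotically autonomous systems. The rate of convergence then comes from a linearisation. Alonso \cite{Alo23} later obtained both families for a class of co-closed $G_2$-structures.

\subsection*{Main results and plan of the paper}

We prove the main theorem of \cite{ST23} in the following form. There, quadratic curvature decay is a hypothesis, whereas here it is a conclusion.

\begin{thmx}\label{thm:main}
Up to gauge, the $\SU(2)^3$-invariant $G_2$-instantons with gauge group $\SU(2)$ on $\mathbf{S}(S^3)$ are exactly the $T_\gamma$ with $\gamma\in[0,\infty)$ and the $T'_{\gamma'}$ with $\gamma'\in[-1,1]$. All of them have quadratic curvature decay. In addition:
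\begin{enumerate}
\item the isometry which swaps the two factors of the principal orbits $\SU(2)^2$ takes $T'_{\gamma'}$ to $T'_{-\gamma'}$;
\item $T_0$ and $T'_{\pm1}$ are flat, and all the others are irreducible;
\item each irreducible one converges with rate $-3$ to the pull-back of $A^{nK}$, the unique non-flat invariant nearly K\"ahler instanton on $S^3\times S^3$. That is, $|A-A^{nK}|=O(t^{-3})$, where $t$ is the distance to the zero-section.
\end{enumerate}
\end{thmx}

The idea is to follow the slope
\[
m=\frac{1-f_+}{1-f_-}
\]
of the chord joining a solution to the flat connection $(1,1)$. It satisfies a Riccati equation, which has two explicit barriers. The lower one comes from the Lotay-Oliveira solution $T'_0$. The upper one is the constant $\tfrac13$, corresponding to a straight-line trajectory on the cone noted in \cite{ST23}. A single integration then gives
\[
\left|\frac1{f_-}-1\right|\ \ge\ \frac49\left|\frac1{\gamma'}-1\right|r^2
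\]
for $\gamma'>0$, where $r\sim t$ is a radial coordinate. For $\gamma'<1$ this is the required decay, and for $\gamma'>1$ it forces blow-up at a finite distance.

The only results on instantons that we import are the ODE reduction and the list of local solutions from \cite{LO18}, which are also the starting point of \cite{ST23}. We fix notation in \S\ref{section:metric}, state these two results in \S\ref{section:odes}, and give the proof in \S\ref{section:complete}. We do not discuss the deformation theory in the last section of \cite{ST23}.

\section{The Bryant-Salamon $G_2$-structure}\label{section:metric}

The complement of the zero-section in $\mathbf{S}(S^3)=\SU(2)^2\times_{\Delta\SU(2)}\mathbb{H}$ is $\R_{>0}\times\SU(2)^2$. The first two factors of $\SU(2)^3$ act on it by left translation, and the third by diagonal right translation.

Throughout, $(ijk)$ is a cyclic permutation of $(123)$. Take a basis of $\mathfrak{su}(2)$ with $[E_j,E_k]=E_i$, and let $e_i$, $e_i'$ be the dual left-invariant forms on the two factors of $\SU(2)^2$. The forms $e_i^\pm=\tfrac12(e_i\pm e_i')$ satisfy
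\begin{align}\label{eq:mc}
de_i^+=-e_j^+\wedge e_k^+-e_j^-\wedge e_k^-,\qquad de_i^-=-e_j^+\wedge e_k^--e_j^-\wedge e_k^+ .
\end{align}
Up to scale, the Bryant-Salamon $G_2$-structure and its metric are \cite[\S2.2]{LO18}
\begin{align*}
\varphi&=ab\,dt\wedge\sum_i e_i^-\wedge e_i^+ + b^3\,e_1^-\wedge e_2^-\wedge e_3^- - a^2b\sum_i e_i^-\wedge e_j^+\wedge e_k^+,\\
g&=dt^2+a^2\sum_i(e_i^+)^2+b^2\sum_i(e_i^-)^2,
\end{align*}
where
\begin{align*}
a=\frac r3\sqrt{1-r^{-3}},\qquad b=\frac r{\sqrt3},\qquad \frac{dr}{dt}=\sqrt{1-r^{-3}},\qquad r\in[1,\infty).
\end{align*}
Here $r=1+\tfrac34t^2+O(t^4)$ at the zero-section $t=0$, and $r/t\to1$ at infinity. The asymptotic cone is given by $a=t/3$, $b=t/\sqrt3$. The two metrics are uniformly equivalent for large $t$, so decay may be measured in either.

On $\mathbf{S}(S^3)$ we set
\begin{align}\label{eq:s}
\kappa=\frac{a^2}{b^2}=\frac{1-r^{-3}}3,\qquad s=\log(r^3-1),\qquad\text{so that}\qquad \partial_s=a\,\partial_t=\kappa r\,\partial_r .
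\end{align}
The zero-section is at $s=-\infty$.

\section{$G_2$ Gauge Theory}

\subsection{Invariant Instanton ODEs}\label{section:odes}

\begin{prop}[{\cite[Prop.~5]{LO18}}]\label{prop:ode}
Up to gauge, the $\SU(2)^3$-invariant $G_2$-instantons with gauge group $\SU(2)$ on $\R_{>0}\times\SU(2)^2$ are the connections
\[
A=\sum_i E_i\otimes\left(f_+e_i^++f_-e_i^-\right)
\]
whose coefficients $f_\pm(t)$ solve
\begin{align}\label{eq:ode}
\partial_sf_+=f_+(1-\kappa-f_+)+\kappa f_-^2,\qquad \partial_sf_-=-2f_-(1-f_+),
\end{align}
where $\partial_s=a\,\partial_t$ and $\kappa=a^2/b^2$.
\end{prop}

By \eqref{eq:mc}, the curvature of $A$ is $\sum_iE_i\otimes F_i$, where
\begin{equation}\label{eq:curv}
\begin{split}
F_i={}&ds\wedge\left(\partial_sf_+\,e_i^++\partial_sf_-\,e_i^-\right)+f_+(f_+-1)\,e_j^+\wedge e_k^++(f_-^2-f_+)\,e_j^-\wedge e_k^-\\
&+f_-(f_+-1)\left(e_j^+\wedge e_k^-+e_j^-\wedge e_k^+\right).
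\end{split}
\end{equation}
In particular, the constant solutions $(0,0)$ and $(1,\pm1)$ are flat. The invariant nearly K\"ahler instantons on $S^3\times S^3$ are the constant solutions on the cone, where $\kappa\equiv\tfrac13$. Besides the three flat ones, \eqref{eq:ode} then has only the constant solution $(\tfrac23,0)$, and this is $A^{nK}$.

\begin{prop}[\cite{LO18}]\label{prop:local}
The solutions of \eqref{eq:ode} near $t=0$ whose connections extend smoothly over the zero-section of $\mathbf{S}(S^3)$ are the following:
\begin{enumerate}
\item for each $\gamma\in\R$, a unique solution $T_\gamma$ with $f_+=\gamma t^2+O(t^4)$ and $f_-\equiv0$;
\item for each $\gamma'\in\R$, a unique solution $T'_{\gamma'}$ with $(f_+,f_-)=(1,\gamma')+O(t^2)$.
\end{enumerate}
\end{prop}

The two families extend on the two $\SU(2)^2$-homogeneous bundles over the zero-section. Proposition \ref{prop:local} is purely local. We continue each solution to its maximal interval of existence, and call it \textit{complete} if it is defined for all $r\ge1$.

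\subsection{Complete Solutions}\label{section:complete}

We first recover the explicit solutions of \cite{Cla14} and \cite{LO18}. When $f_-\equiv0$ and $f_+\not\equiv0$, the system \eqref{eq:ode} says that $\partial_r\big((r^3-1)/(rf_+)\big)=3r$. Integrating, and comparing with Proposition \ref{prop:local}, we get
\begin{align}\label{eq:explicit}
T_\gamma:\ \ f_+=\frac{4\gamma\,(r^3-1)}{3r\left(3+2\gamma(r^2-1)\right)},\qquad\qquad T'_0:\ \ f_+=\frac23+\frac2{3r(r+1)} .
\end{align}

\begin{theorem}\label{thm:ode}
$T_\gamma$ is complete if and only if $\gamma\ge0$, and $T'_{\gamma'}$ is complete if and only if $|\gamma'|\le1$. Apart from the constants $T_0=(0,0)$ and $T'_{\pm1}=(1,\pm1)$, the complete ones satisfy
\begin{align}\label{eq:rate}
(f_+,f_-)=(\tfrac23,0)+O(r^{-2})\qquad\text{as }r\to\infty .
\end{align}
\end{theorem}

The proof uses the value of $1-f_+$ along $T'_0$, namely
\[
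m_0=\frac13-\frac2{3r(r+1)} .
\]
From \eqref{eq:ode}, and from $r^{-3}\le\frac2{r(r+1)}\le1$, we have
\begin{align}\label{eq:m0}
\partial_sm_0=(1-m_0)(\kappa-m_0),\qquad 0\le m_0\le\kappa<\tfrac13 .
\end{align}

\begin{lemma}\label{lemma:key}
Let $\gamma'>0$ and $\gamma'\ne1$. As long as $T'_{\gamma'}$ exists, $f_-$ is positive and different from $1$, and the functions
\[
m=\frac{1-f_+}{1-f_-},\qquad w=\frac1{f_-}-1
\]
satisfy
\begin{align}\label{eq:key}
m_0\le m<\frac13,\qquad |w|\ge\frac49\left|\frac1{\gamma'}-1\right|r^2 .
\end{align}
\end{lemma}

\begin{proof}
The second equation of \eqref{eq:ode} is linear and homogeneous in $f_-$, so $f_-$ stays positive. It suffices to prove \eqref{eq:key} on the largest initial interval where $f_-\neq1$, since the bound on $|w|$ then prevents $f_-$ from reaching $1$.

With $u=1-f_+$, the system \eqref{eq:ode} reads
\[
\partial_su=u^2-(1+\kappa)u+\kappa(1-f_-^2),\qquad \partial_s(1-f_-)=2f_-u .
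\]
Substituting $u=m(1-f_-)$ gives
\begin{align}\label{eq:riccati}
\partial_sm=(1-m)(\kappa-m)+f_-\left(\kappa-3m^2\right),\qquad \partial_sw=2mw .
\end{align}
As $s\to-\infty$, each of $m$, $m_0$, $\kappa$ tends to $0$, and $f_-\to\gamma'$.

Wherever $m=\tfrac13$, we have $\partial_sm=(\tfrac23+f_-)(\kappa-\tfrac13)<0$. So $m$ cannot reach $\tfrac13$ from below.

Next, subtract \eqref{eq:m0} from \eqref{eq:riccati}. With $c=1+\kappa-(1-3f_-)(m+m_0)$, we find
\[
\partial_s(m-m_0)+c\,(m-m_0)=f_-\left(\kappa-3m_0^2\right)\ge0,
\]
because $3m_0^2\le m_0\le\kappa$. Hence $(m-m_0)\exp\int_{s_0}^sc$ is non-decreasing, for any fixed $s_0$ in the interval. It tends to $0$ as $s\to-\infty$, since $c\to1$ there. Therefore $m\ge m_0$.

Finally, \eqref{eq:s} and \eqref{eq:m0} give $\partial_s\log\big(r(1-m_0)\big)=\kappa-(\kappa-m_0)=m_0$, so
\[
\partial_s\log\frac{|w|}{r^2(1-m_0)^2}=2(m-m_0)\ge0 .
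\]
The quotient equals $|1/\gamma'-1|$ at $r=1$, and $1-m_0>\tfrac23$. This gives the bound on $|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
For $T_\gamma$ and $T'_0$ the claims can be read off from \eqref{eq:explicit}: the only obstruction is the pole at $r^2=1-\frac3{2\gamma}$ when $\gamma<0$. By the uniqueness in Proposition \ref{prop:local}, $T'_{\pm1}$ is the constant $(1,\pm1)$, and the symmetry $f_-\mapsto-f_-$ of \eqref{eq:ode} takes $T'_{\gamma'}$ to $T'_{-\gamma'}$. This leaves the two cases covered by Lemma \ref{lemma:key}.

If $\gamma'>1$, then $f_->1$ throughout, so $|w|<1$. By \eqref{eq:key}, the solution can exist only while $r^2<\frac{9\gamma'}{4(\gamma'-1)}$. It is therefore not complete.

If $0<\gamma'<1$, then $w>0$ throughout, and \eqref{eq:key} gives
\begin{gather*}
0<f_-=\frac1{1+w}\le\frac{9\gamma'}{9\gamma'+4(1-\gamma')r^2},\\
0<f_+-\frac23=\left(\frac13-m\right)+mf_-\le\frac2{3r(r+1)}+\frac{f_-}3 .
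\end{gather*}
So the solution is bounded, hence complete, and it satisfies \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:ode} and \ref{prop:local}, the invariant instantons on $\mathbf{S}(S^3)$ are the complete solutions listed in Theorem \ref{thm:ode}. These are bounded, so by \eqref{eq:ode} every coefficient in \eqref{eq:curv} is bounded. The forms $ds$ and $e_i^\pm$ have norm $O(t^{-1})$, whence $|F_A|=O(t^{-2})$.

(1) The swap fixes $e_i^+$ and negates $e_i^-$. It therefore acts by $f_-\mapsto-f_-$, which takes $T'_{\gamma'}$ to $T'_{-\gamma'}$.

(2) We have seen that the three constant solutions are flat. For the others, $f_+(f_+-1)\neq0$ for large $r$, by \eqref{eq:rate}. There, \eqref{eq:curv} shows that the values of the curvature span $\mathfrak{su}(2)$. So the holonomy group is $\SU(2)$, and the connection is irreducible.

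(3) We have $A-A^{nK}=\sum_iE_i\otimes\left((f_+-\tfrac23)e_i^++f_-e_i^-\right)$, which has norm $O(t^{-3})$ by \eqref{eq:rate}.
\end{proof}

\begin{remark}
The convergence in (3) holds with all derivatives. Indeed, the $s$-derivatives of $f_+-\tfrac23$, $f_-$ and $r^{-3}$ are polynomials in these three quantities with no constant term, so every $s$-derivative of $f_\pm$ is $O(r^{-2})$. For $0<|\gamma'|<1$, the estimate \eqref{eq:rate} is sharp: taking $\gamma'>0$, the inequality $\partial_s\log w=2m<\tfrac23$ gives $1/f_-=O(r^2)$.
\end{remark}

\end{document}
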